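\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Iw}{\mathrm{Iw}}
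\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\hatot}{\mathbin{\hat{\otimes}}}

\title[Friedberg--Jacquet periods and minors]{Interpolating unitary Friedberg--Jacquet periods by powers of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Graham's theorem that unitary Friedberg--Jacquet periods vary analytically in $p$-adic families. The period pairs a coherent cohomology class with a monomial in the minors of a projector. These minors are units on Hodge--Tate frames, so the exponents can be made $p$-adic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Euler system proofs of cases of the Bloch--Kato conjecture usually reach the complex $L$-function through a $p$-adic one, which is often obtained by deforming a period integral. For the pair $\mathrm{U}(n)\times\mathrm{U}(n)\subset\mathrm{U}(2n)$ the relevant integrals are unitary analogues of the linear periods of Friedberg--Jacquet \cite{FJ}; see \cite{CG} for their relation to central $L$-values. Graham \cite{Gra1} showed that these periods are interpolated by a $p$-adic analytic function. He used the higher Coleman theory of Boxer--Pilloni \cite{BP} and a strategy originating in \cite{LPSZ,LZ}. The purpose of this article is to give a simpler proof of his theorem.

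Graham sets up higher Coleman theory for both groups and proves that it is functorial. This involves a perfectoid Shimura variety for the smaller group, compatible reductions of torsors in two towers of levels, and a duality for overconvergent cohomology. It also involves a $p$-adic branching law, and a family of cohomology classes attached to Hecke characters whose construction rests on the theorems of Deligne and Blasius on Hodge cycles. The sequel \cite{Gra2} builds on this framework to obtain one more variable; we do not treat that extension.

Our proof uses none of these ingredients. We quote higher Coleman theory for the larger Shimura variety only, at one fixed level. The smaller variety is treated as a proper cycle over which the universal abelian scheme has a projector.

\subsection{Statement of the results}

Let $F$ be a CM field with maximal totally real subfield $F^+$, let $\Psi$ be a CM type, and fix $\tau_0\in\Psi$.

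\begin{assumption}
The field $F$ contains an imaginary quadratic field $E$, and $F^+\neq\QQ$. The prime $p$ is odd, splits completely in $F$, and is prime to the class number of $F$.
\end{assumption}

Let $W=W_1\oplus W_2$ be an orthogonal sum of two Hermitian spaces over $F$ of dimension $n\geq1$. We take $W_1$ of signature $(1,n-1)$ at $\tau_0$, and all other signatures of $W_1$ and $W_2$ equal to $(0,n)$. Let $\bG$ be the group of unitary similitudes of $W$ with rational multiplier, and $\bH$ the stabiliser of $W_1$ and $W_2$. Let $\bU$ be the norm one torus of $F/F^+$, viewed over $\QQ$, and define $\nu\colon\bH\to\bU$ by $\nu(h_1,h_2)=\det h_2/\det h_1$. A character $\chi$ of $\bU(\QQ)\backslash\bU(\Ad)$ is the same thing as an anticyclotomic Hecke character $z\mapsto\chi(\bar z/z)$. For an automorphic form $\varphi$ on $\bG(\Ad)/\RR_{>0}$, put
\[
\mathscr{P}(\varphi,\chi)=\int_{\bH(\QQ)\RR_{>0}\backslash\bH(\Ad)}\varphi(h)\,\chi(\nu(h))\,dh .
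\]

Let $\pi$ be a cuspidal automorphic representation of $\bG(\Ad)$. The terms in the following hypotheses are defined in \S\ref{sec:prelim}.

\begin{assumption}\label{ass:pi}\leavevmode
\begin{enumerate}
\item $\pi_\infty$ is the discrete series representation $D_{\lambda_\pi}$, for a classical weight $\lambda_\pi$.
\item The weak base change $\psi\boxtimes\Pi$ of $\pi$ to $\GL_1(\Ad_E)\times\GL_{2n}(\Ad_F)$ is cuspidal.
\item There is a neat level $K^pK_p$, with $K_p$ hyperspecial, such that $\dim\pi_f^{K^pK_p}=1$. Away from a finite set $S\ni p$ of primes split in $E$, this level is a product $K^S=\prod_{q\notin S}K_q$ of special maximal compact subgroups.
\item We are given a Hecke eigensystem $\theta_\pi$ of small slope, whose generalised eigenspace in $\pi_f^{K^p\Iw}$ is a line.
\end{enumerate}
\end{assumption}

Let $\cl W_G$ and $\cl W_H$ be the weight spaces of \S\ref{sec:weights}, of dimensions $n[F^+:\QQ]$ and $[F^+:\QQ]-1$. For an open subset $U\subset\cl W_G$, let $\Sigma^{\mathrm{int}}\subset U\times\cl W_H$ consist of the pairs $(\lambda,j)$ in which $\lambda$ is classical and $j=(j_\tau)_{\tau\neq\tau_0}$ is a tuple of integers with $|j_\tau|\leq\lambda_{n,\tau}$. Fix an anticyclotomic character $\chi_0$ of finite order, and characters $\chi_\tau$ as in Lemma \ref{lem:chi}. The family of characters is
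\[
\chi_{\lambda,j}=\chi_0\prod_{\tau\in\Psi}\chi_\tau^{\ell_\tau},\qquad\text{where }\ \ell_{\tau_0}=\lambda_{n,\tau_0}+1\ \text{ and }\ \ell_\tau=j_\tau\ \text{ for }\tau\neq\tau_0 .
\]

\begin{theoremx}[{cf.\ \cite[Theorem B]{Gra1}}]\label{thm:main}
There are a finite extension $L/\QQ_p$ and an affinoid neighbourhood $U\subset\cl W_{G,L}$ of $\lambda_\pi$ with the following properties.
\begin{enumerate}
\item A family of Hecke eigenclasses $\underline\eta$ over $U$ passes through $\pi$. At each classical $\lambda\in U$ it specialises to a non-zero coherent cohomology class $\eta_\lambda$, belonging to a cuspidal automorphic representation $\pi_\lambda$.
\item The set $\Sigma^{\mathrm{int}}$ is Zariski dense in $U\times\cl W_H$. For $(\lambda,j)\in\Sigma^{\mathrm{int}}$, the form $\varphi_{\lambda,j}\in\pi_\lambda$ attached to $\eta_\lambda$ by \eqref{eq:test} is non-zero.
\item There are $\mathscr{L}_p\in\cl O(U\times\cl W_H)$ and constants $c_\ell\in L^\times$, indexed by $\ell\in\ZZ^\Psi$, such that
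\[
\mathscr{L}_p(\lambda,j)=c_\ell\cdot(2\pi i)^{1-n}\,\mathscr{P}(\varphi_{\lambda,j},\chi_{\lambda,j})\qquad\text{for all }(\lambda,j)\in\Sigma^{\mathrm{int}}.
\]
If $\mathscr{L}_p$ is allowed coefficients in $\CC_p$, one can take $c_\ell=\Omega^\ell=\prod_\tau\Omega_\tau^{\ell_\tau}$, with $\Omega_\tau\in\CC_p^\times$ as in Lemma \ref{lem:omega}.
\item If the central character of $\pi$ is trivial on $\Ad^\times$, so is that of each $\pi_\lambda$. The periods may then be taken over $\bH(\QQ)\Ad^\times\backslash\bH(\Ad)$.
\end{enumerate}
\end{theoremx}

The statement in \cite{Gra1} is obtained by taking $c_\ell\varphi_{\lambda,j}$ as the automorphic form and restricting to $j_\tau\geq0$. We keep the constant visible because $\Omega_\tau$ is a ratio of $p$-adic and complex CM periods, of the kind familiar from \cite{BDP}. Our sign convention for infinity types is that of \cite{Gra2}.

The construction of $\mathscr{L}_p$ has three steps. Write $Y\to X$ for the map of Shimura varieties attached to $\bH\subset\bG$.
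\begin{enumerate}
\item The period is the trace on $Y$ of $s_{\lambda,j}\cdot\eta_\lambda$. Here $s_{\lambda,j}$ is an explicit monomial in minors, with exponents that are affine functions of $(\lambda,j)$ (Proposition \ref{prop:period}).
\item The supports used in higher Coleman theory meet $Y$ in closed subsets, so the usual trace on $Y$ applies to $\underline\eta$ as well (Lemma \ref{lem:adapted}).
\item On Hodge--Tate frames, the factors of the monomial are given by integral polynomials evaluated near the Iwahori subgroup. Their values are therefore close to $\ZZ_p^\times$, and they have $p$-adic powers (Proposition \ref{prop:units}).
\end{enumerate}

\begin{remark}
No result of \cite{Gra1} or \cite{Gra2} is used, but several ideas come from earlier work. Pulling back cohomology with supports to the smaller variety, and deducing the existence of a family from multiplicity one, are as in \cite{LZ,Gra1}. Raising finitely many branching vectors to $p$-adic powers is the device of \cite[Appendix A]{Gra1}; see also \cite{LRZ}. The minors are classical semi-invariants. What is new is to regard them as functions on frames of the abelian scheme over $Y$, to stay at Iwahori level throughout, and to compare complex and $p$-adic characters by properness alone.
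\end{remark}

\begin{remark}\label{rem:slope}
By small slope we mean the inequalities \eqref{eq:slope} for all $w\neq1$. In \cite[\S4.5]{Gra1} only some of them are displayed; we call that condition \emph{weakly small slope}. However, the construction of the family in \cite[\S5.4, \S6.2]{Gra1} invokes the classicality theorem \cite[Corollary 6.8.4]{BP}, which needs the others, and \cite{Gra2} imposes a bound at every simple root. We too use the additional inequalities only to produce the family (\S\ref{sec:families}), and we do not assert that a family exists without them. The interpolation formula, Theorem \ref{thm:interp}, is proved for every family of weakly small slope.
\end{remark}

\begin{remark}
The substantial results we quote are Theorem \ref{thm:BP} (higher Coleman theory for $\bG$), Theorem \ref{thm:endoscopy} (endoscopic classification), and the archimedean facts in \S\ref{sec:ds}. None of them involves $\bH$. As in \cite{Gra1}, the endoscopic classification enters only in the existence of the family, and is subject to the same hypotheses on the trace formula as \cite{Mok,KMSW}.
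\end{remark}

\subsection{Notation}

We fix an identification $\CC=\overline{\QQ}_p\subset\CC_p$, under which each $\tau\in\Psi$ maps $F$ into $\QQ_p$. We also fix a generator of $\ZZ_p(1)$ over $\CC_p$. A subscript $\tau$ denotes the part of an $F$-module on which $F$ acts through $\tau$. The projectors of $W$ onto $W_1$ and $W_2$ are $\pr_1$ and $\pr_2$. We write $c$ for the multiplier character of $\bG$ and $\bG_0$ for its kernel. Weights are written additively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and the level at \texorpdfstring{$p$}{p}}\label{sec:weights}

For each $\tau$ we have $W_\tau=W\otimes_{F,\tau}\QQ_p=W_{1,\tau}\oplus W_{2,\tau}$. Choose bases $(f_i)$ of $W_{1,\tau}$ and $(f_i')$ of $W_{2,\tau}$, and define a basis $e=e_\tau$ of $W_\tau$ by
\begin{equation}\label{eq:basis}
e_i=f_i+f_i',\qquad e_{2n+1-i}=f_i'\qquad(1\leq i\leq n).
\end{equation}
We use \emph{these} bases to identify $\bG_{\QQ_p}$ with $\GL_1\times\prod_\tau\GL_{2n}$. Let $T$ be the diagonal torus, $\rho$ the half-sum of the upper triangular roots, and $\Iw$ the upper triangular Iwahori subgroup. In these coordinates $\bH$ is not block diagonal. Instead,
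\begin{equation}\label{eq:plane}
W_{1,\tau}=\{z: z_{2n+1-i}=-z_i\text{ for all }i\}.
\end{equation}
This choice of basis takes the place of translation by the element $\widehat\gamma$ of \cite[\S2.4]{Gra1}.

For $1\leq i\leq n$ and a triangular matrix $t$ with diagonal entries $t_1,\dots,t_{2n}$, put
\[
\mu_i(t)=t_1\cdots t_i/(t_{2n+1-i}\cdots t_{2n}).
\]
The space $\cl W_G$ parameterises the characters $\lambda=\sum_{i,\tau}m_{i,\tau}\circ\mu_{i,\tau}$ of $T(\ZZ_p)$, where the $m_{i,\tau}$ are continuous characters of $\ZZ_p^\times$. The space $\cl W_H$ parameterises tuples $(j_\tau)_{\tau\neq\tau_0}$ of continuous characters of $\ZZ_p^\times$. A weight $\lambda$ is \emph{classical} if all $m_{i,\tau}$ are integers $\geq0$. It is then a self-dual dominant weight $(\lambda_{i,\tau})$, with $m_{i,\tau}=\lambda_{i,\tau}-\lambda_{i+1,\tau}$ for $i<n$ and $m_{n,\tau}=\lambda_{n,\tau}$.

Let $T^-\subset T(\QQ_p)$ be the monoid of elements whose entries are powers of $p$ and satisfy $v_p(t_{1,\tau})\leq\dots\leq v_p(t_{2n,\tau})$. It contains $\varpi=(1;\operatorname{diag}(1,p,\dots,p^{2n-1})_\tau)$. Let $\TT$ be the tensor product of $\QQ[T^-]$ with the Hecke algebra of $(\bG(\Ad_f^S),K^S)$. In classical weight $\lambda$, an element $t\in T^-$ acts by the normalised operator $\lambda(t)^{-1}[\Iw\,t\,\Iw]$. For $0\leq i\leq 2n-1$, let $w_i$ be the Weyl element which moves the $(i+1)$-st coordinate at $\tau_0$ to the front and keeps the others in order.

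\begin{definition}
An eigensystem $\theta$ of $\TT$, non-zero on $T^-$, has \emph{small slope} in weight $\lambda$ if for each Weyl element $w\neq1$ there is $t\in T^-$ with
\begin{equation}\label{eq:slope}
v_p(\theta(t))<v_p\bigl((w(\lambda+\rho)-\lambda-\rho)(t)\bigr).
\end{equation}
It has \emph{weakly small slope} if this holds for $w=w_i^{-1}w_n$, $i\neq n$.
\end{definition}

A Borel-ordinary eigensystem has small slope, as one sees by taking $t=\varpi$.

\subsection{Shimura varieties}

Let $\mathfrak{X}_G$ be the ball of positive lines in $W\otimes_{F,\tau_0}\CC$, and $\mathfrak{X}_H$ the sub-ball of lines lying in $W_1\otimes_{F,\tau_0}\CC$. Both are connected. Put $K=K^p\Iw$, and fix an open subgroup $K_H\subset K\cap\bH(\Ad_f)$ on which $\chi_0\circ\nu$ and all $\chi_\tau\circ\nu$ are trivial. Since $F^+\neq\QQ$, we obtain a finite morphism of smooth projective varieties
\[
\iota\colon Y=\bH(\QQ)\backslash\mathfrak{X}_H\times\bH(\Ad_f)/K_H\longrightarrow X=\bG(\QQ)\backslash\mathfrak{X}_G\times\bG(\Ad_f)/K,
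\]
of dimensions $n-1$ and $2n-1$. We use the canonical model of $X$, base changed to $\QQ_p$ by $\tau_0$. We regard $Y$ as a variety over $\CC=\overline{\QQ}_p$.

Let $\mathscr{A}$ be the universal abelian scheme up to isogeny. Its fibre at $[x,g]$ is an abelian variety $\mathscr{A}_x$ which depends only on $x$ and has $\HH_1(\mathscr{A}_x,\QQ)=W$. The level structure at $p$ is the coset $g_p\Iw$ of isomorphisms $W\otimes\QQ_p\to V_p\mathscr{A}_x$. Put $\omega=\omega_{\mathscr{A}^\vee}$. The graded bundle of $\HH_1^{\dR}(\mathscr{A})_\tau$ for the Hodge filtration is
\[
\cl E_\tau=(\Lie\mathscr{A})_\tau\oplus\omega_\tau .
\]
Here $\cl L=(\Lie\mathscr{A})_{\tau_0}$ is a line bundle, and $(\Lie\mathscr{A})_\tau=0$ for the other $\tau\in\Psi$.

Over $Y$, the projectors $\pr_k$ are endomorphisms of the variation of Hodge structure, hence of $\iota^*\mathscr{A}$. Thus $\iota^*\cl E_\tau=\cl E_{1,\tau}\oplus\cl E_{2,\tau}$, with $\cl L\subset\cl E_{1,\tau_0}$. The tangent bundle of $Y$ is $\operatorname{Hom}(\omega_{1,\tau_0},\cl L)$ by Kodaira--Spencer, so its canonical bundle is
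\begin{equation}\label{eq:KS}
\cl K_Y=\det\cl E_{1,\tau_0}\otimes\cl L^{-n}.
\end{equation}
We put $\cl N_\tau=\det\cl E_{2,\tau}\otimes(\det\cl E_{1,\tau})^{-1}$, and write $\tr_Y$ for the Serre trace on $\HH^{n-1}(Y,\cl K_Y)$.

\subsection{Automorphic vector bundles}

A \emph{frame} is a collection $v$ of bases $(v_{1,\tau},\dots,v_{2n,\tau})$ of the $\cl E_\tau$, in which $v_{n+1,\tau_0}$ lies in $\cl L$ and all other vectors lie in $\omega$. Frames form a torsor $\cl M\to X$ under a Levi subgroup $M\subset\prod_\tau\GL_{2n}$. A function $f$ on frames has \emph{weight} $\kappa$ if $f(v\beta)=\kappa(\beta)f(v)$ for all upper triangular $\beta\in M$.

Let $\kappa_0$ be the weight which is zero away from $\tau_0$ and equals $(1,\dots,1,-n,0,\dots,0)$ at $\tau_0$, with $n$ entries $1$. For classical $\lambda$, let $\cl V_\lambda^*$ be the bundle of regular functions on $\cl M$ of weight $\lambda+\kappa_0$, and let $\cl V_\lambda$ be its linear dual. Since $w_n(\lambda+\kappa_0)=w_n(\lambda+\rho)-\rho$, this $\cl V_\lambda$ is the bundle denoted $[V_{\kappa_n}]$ in \cite{Gra1}.

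\subsection{Discrete series representations}\label{sec:ds}

Fix $x_0\in\mathfrak{X}_H$, with stabiliser $K_\infty\subset\bG(\RR)$. Let $V_\lambda$ be the fibre of $\cl V_\lambda$ at $x_0$. Let $\mathfrak{n}_H\subset\mathfrak{n}$ be the antiholomorphic tangent spaces of $\mathfrak{X}_H\subset\mathfrak{X}_G$ at $x_0$, and put $\mathfrak{p}=\Lie(K_\infty)_\CC\oplus\mathfrak{n}$. A $\cl V_\lambda$-valued $(0,n-1)$-form on $X(\CC)$ is a $K_\infty$-equivariant map
\[
\phi\colon\textstyle\bigwedge^{n-1}\mathfrak{n}\otimes V_\lambda^*\longrightarrow C^\infty(\bG(\QQ)\RR_{>0}\backslash\bG(\Ad)/K).
\]
Dolbeault cohomology gives a Hecke-equivariant decomposition \cite{Har}
\begin{equation}\label{eq:dolbeault}
\HH^{n-1}(X_\CC,\cl V_\lambda)=\bigoplus_\sigma\bigl(\HH^{n-1}(\mathfrak{p},K_\infty;\sigma_\infty\otimes V_\lambda)\otimes\sigma_f^K\bigr)^{m(\sigma)}.
\end{equation}
All the automorphic representations $\sigma$ are cuspidal, as $\bG$ is anisotropic modulo its centre. We need two standard facts.
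\begin{itemize}
\item[(D1)] Exactly one discrete series representation $D_\lambda$ has $\HH^*(\mathfrak{p},K_\infty;D_\lambda\otimes V_\lambda)\neq0$. This cohomology is a line in degree $n-1$. It is spanned by the projection of $\bigwedge^{n-1}\mathfrak{n}\otimes V_\lambda^*$ onto its Cartan component, which is the lowest $K_\infty$-type of $D_\lambda$ \cite[Theorem 3.2.1]{BHR}.
\item[(D2)] If $\sigma$ contributes to \eqref{eq:dolbeault}, then by the Hodge decomposition $\sigma_\infty$ has non-zero $(\mathfrak{g},K_\infty)$-cohomology with coefficients of highest weight $\lambda$. If that cohomology lies only in degree $2n-1$, then $\sigma_\infty$ is in the discrete series \cite{VZ}.
\end{itemize}

\section{Explicit sections on the smaller Shimura variety}

\subsection{Minors}\label{sec:minors}

Let $P=P_1\oplus P_2$ be a sum of two free modules of rank $n$, and $v=(v_1,\dots,v_{2n})$ a basis of $P$. For $1\leq i<n$, let $\Delta_i(v)$ be the lower left $i\times i$ minor of the matrix of $\pr_2$ in this basis. For $k=1,2$ put
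\[
d_k(v)=\pr_kv_1\wedge\dots\wedge\pr_kv_n\in\det P_k,\qquad d(v)=v_1\wedge\dots\wedge v_{2n}\in\det P_1\otimes\det P_2 .
\]

\begin{lemma}\label{lem:minors}\leavevmode
\begin{enumerate}
\item Let $\beta$ be upper triangular. Replacing $v$ by $v\beta$ multiplies $\Delta_i$ by $\mu_i(\beta)$, each $d_k$ by $\beta_1\cdots\beta_n$, and $d$ by $\det\beta$.
\item For a basis $e$ of the form \eqref{eq:basis}, we have $\Delta_i(e)=\pm1$ and $d(e)=\pm d_1(e)d_2(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $Q$ of $\pr_2$ is replaced by $\beta^{-1}Q\beta$. The left factor acts triangularly on the last $i$ rows, and the right factor on the first $i$ columns. This proves (1) for $\Delta_i$, and the rest of (1) is clear. For (2), use $\pr_1e_i=f_i$ and $\pr_2e_i=f_i'=e_{2n+1-i}$ for $i\leq n$.
\end{proof}

Apply these formulae to the $\tau$-component of a frame over $Y$, recording $\tau$ as a subscript. By \eqref{eq:KS},
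\[
\Phi_0(v)=d_{2,\tau_0}(v)\otimes v_{n+1,\tau_0}^{-n}
\]
is a function of weight $\kappa_0$ with values in $\cl K_Y\otimes\cl N_{\tau_0}$. Let $\lambda$ be classical and $|j_\tau|\leq m_{n,\tau}$ for $\tau\neq\tau_0$. With the convention $j_{\tau_0}=m_{n,\tau_0}$, define
\begin{equation}\label{eq:monomial}
\Phi_{\lambda,j}=\Phi_0\cdot\prod_{\tau\in\Psi}\Bigl(d_{1,\tau}^{\,m_{n,\tau}-j_\tau}\;d_{2,\tau}^{\,m_{n,\tau}+j_\tau}\;d_\tau^{-m_{n,\tau}}\prod_{i<n}\Delta_{i,\tau}^{m_{i,\tau}}\Bigr).
\end{equation}
Only nowhere vanishing factors have negative exponents, and the weight is $\lambda+\kappa_0$ by Lemma \ref{lem:minors}(1). Hence $\Phi_{\lambda,j}$ is a global section of $\iota^*\cl V_\lambda^*\otimes\cl K_Y\otimes\bigotimes_\tau\cl N_\tau^{\ell_\tau}$.

This section is non-zero in every fibre. Indeed, for $\tau\neq\tau_0$ take any basis of $\cl E_\tau$ of the form \eqref{eq:basis}. At $\tau_0$, take such a basis with $f_n\in\cl L$ and $f_1,\dots,f_{n-1}\in\omega$, and replace $(e_n,e_{n+1})$ by $(f_n',f_n)$. The result is a frame. The only minor vanishing on it is $d_{1,\tau_0}$, whose exponent is zero.

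\subsection{Anticyclotomic characters}

For $u\in\bU(\Ad)$, write $u_{\infty,\tau}\in\CC^\times$ and $u_{p,\tau}\in\QQ_p^\times$ for the components selected by $\tau$.

\begin{lemma}\label{lem:chi}
For each $\tau\in\Psi$ there is a character $\chi_\tau$ of $\bU(\QQ)\backslash\bU(\Ad)$ such that $\chi_\tau(u)=u_{\infty,\tau}$ on $\bU(\RR)$ and $\chi_\tau(u)u_{p,\tau}\in\ZZ_p^\times$ on $\bU(\Ad_f)$.
\end{lemma}

\begin{proof}
Let $h_F$ be the class number and $u\in\bU(\Ad_f)$. By Hilbert 90, $u=\bar z/z$ for a finite idele $z$. Hence $u^{h_F}=\gamma k$ with $\gamma\in\bU(\QQ)$ and $k\in\widehat{\cl O}_F^\times$. By Kronecker's theorem, $k$ is unique up to a root of unity. Put $\epsilon(u)=\langle k_{p,\tau}\rangle^{1/h_F}$, where $\langle\cdot\rangle$ is the projection to $1+p\ZZ_p$. The character $\epsilon$ is trivial on $\bU(\QQ)$ and equals $u_{p,\tau}$ near the identity. Take $\chi_\tau(u)=u_{\infty,\tau}\,\epsilon(u_f)\,u_{p,\tau}^{-1}$.
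\end{proof}

Consider the rank one $\QQ_p$-local system $\mathbb{L}_\tau=\det(V_p\mathscr{A})_{2,\tau}\otimes\det(V_p\mathscr{A})_{1,\tau}^{-1}$ on $Y$. It is attached to the line $\det W_{2,\tau}\otimes(\det W_{1,\tau})^{-1}$, on which $\bH$ acts by the $\tau$-component of $\nu$. Let $\delta_\tau=d_2(e_\tau)/d_1(e_\tau)$, a generator of this line. As $\chi_\tau$ is trivial on $\bU(\QQ)$, the formula
\[
g_\tau(x,h)=\chi_\tau(\nu(h))^{-1}\delta_\tau\qquad(x\in\mathfrak{X}_H,\ h\in\bH(\Ad_f))
\]
is $\bH(\QQ)$-equivariant. It therefore defines a trivialisation $g_\tau$ of $\mathbb{L}_\tau$.

\begin{lemma}\label{lem:alpha}
At each geometric point $y$ of $Y$, the level structure at $p$ has a representative $\alpha\colon W\otimes\QQ_p\to V_p\mathscr{A}_y$ which commutes with the projectors and satisfies $g_\tau(y)\in\ZZ_p^\times\alpha(\delta_\tau)$ for all $\tau$.
\end{lemma}

\begin{proof}
The assertion is preserved by transport along \'etale paths, so we may take $y=[x,h]\in Y(\CC)$. Let $\alpha=h_p$. Then $\alpha(\delta_\tau)=\nu(h)_{p,\tau}\delta_\tau$, and Lemma \ref{lem:chi} applies.
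\end{proof}

A filtered bundle and its graded bundle have the same determinant. The Betti--de Rham comparison therefore turns $g_\tau$ into a holomorphic trivialisation $g_\tau^{\dR}$ of $\cl N_\tau$, which is algebraic by GAGA. Also, $\chi_0\circ\nu$ is a locally constant function on $Y$. We define
\[
s_{\lambda,j}=(\chi_0\circ\nu)\cdot\Phi_{\lambda,j}\cdot\prod_\tau(g_\tau^{\dR})^{-\ell_\tau}\ \in\ \HH^0(Y,\iota^*\cl V_\lambda^*\otimes\cl K_Y).
\]
This definition involves only finitely many algebraic objects over $\CC=\overline{\QQ}_p$. So we can fix a finite extension $L/\QQ_p$ over which $Y$, $\iota$ and all the $s_{\lambda,j}$ are defined. We take $L$ to contain the values of $\theta_\pi$, which is possible since $\theta_\pi$ occurs in a finite-dimensional cohomology group defined over $\QQ_p$.

\subsection{Comparison with the automorphic period}

Trivialise the fibre of $\cl N_\tau$ at $x_0$ by $\delta_\tau$, and fix a generator of the fibre of $\cl K_Y$. Then \eqref{eq:monomial} gives a non-zero vector $\Phi_{\lambda,j}(x_0)\in V_\lambda^*$. Let $\xi$ be a generator of $\bigwedge^{n-1}\mathfrak{n}_H$. If $\eta\in\HH^{n-1}(X_\CC,\cl V_\lambda)$ is represented by $\phi$ as in \S\ref{sec:ds}, put
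\begin{equation}\label{eq:test}
\varphi_{\lambda,j}=\phi\bigl(\xi\otimes\Phi_{\lambda,j}(x_0)\bigr).
\end{equation}
When $\eta$ belongs to a representation $\sigma$ with $\sigma_\infty=D_\lambda$, we always use the $\sigma$-valued representative given by (D1).

\begin{proposition}\label{prop:period}
One can scale $\xi$, independently of $\lambda$, $j$ and $\eta$, so that
\[
\tr_Y(s_{\lambda,j}\cdot\iota^*\eta)=(2\pi i)^{1-n}\,\mathscr{P}(\varphi_{\lambda,j},\chi_{\lambda,j}).
\]
If $\eta\neq0$ belongs to $\sigma$ and $\sigma_\infty=D_\lambda$, then $\varphi_{\lambda,j}$ is a non-zero element of $\sigma$.
\end{proposition}

\begin{proof}
Pull all bundles back to $\bH(\QQ)\backslash\bH(\Ad)$, using $h_\infty^{-1}$ to identify the fibre at $[h_\infty x_0,h_f]$ with the fibre at $x_0$. This identification respects the grading and the projectors, so $\Phi_{\lambda,j}$ becomes the constant $\Phi_{\lambda,j}(x_0)$. The section $g_\tau^{\dR}$ becomes
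\[
\nu(h)_{\infty,\tau}^{-1}\,\chi_\tau(\nu(h_f))^{-1}\delta_\tau=\chi_\tau(\nu(h))^{-1}\delta_\tau .
\]
Thus $s_{\lambda,j}\cdot\iota^*\phi$ is the function $\varphi_{\lambda,j}(h)\chi_{\lambda,j}(\nu(h))$ times the invariant volume form determined by $\xi$ and the chosen generator of $\cl K_Y$. Up to a fixed sign, the trace is $(2\pi i)^{1-n}$ times integration over $Y(\CC)$. Scaling $\xi$ to match the Haar measure gives the formula.

For the last assertion, (D1) shows that $\phi$ is the Cartan projection followed by an injection. By Borel--Weil, the Cartan projection is multiplication of sections of line bundles on an irreducible variety. It is therefore non-zero on every non-zero pure tensor.
\end{proof}

\section{Pullbacks on adic Shimura varieties}

\subsection{Locally analytic cohomology}\label{sec:BP}

We recall what we need from \cite{BP}, for the element $w_n$ and the sign $-$. From now on $X$ and $Y$ also denote the associated adic spaces, over $L$ and $\CC_p$ respectively. Over $\CC_p$ there is the Hodge--Tate sequence of pro-\'etale sheaves \cite[\S2.2]{CS}
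\begin{equation}\label{eq:HT}
0\to\Lie\mathscr{A}\otimes\hat{\cl O}\to V_p\mathscr{A}\otimes\hat{\cl O}\to\omega\otimes\hat{\cl O}\to0,
\end{equation}
which is compatible with pullback and with endomorphisms. At a point with level structure $\alpha\Iw$, the line $\alpha^{-1}(\cl L)$ is a point of $\mathbb{P}(W_{\tau_0})=\mathbb{P}^{2n-1}$. This defines the continuous Hodge--Tate period map $X\to\Iw\backslash\mathbb{P}^{2n-1}$. Consider the open and closed subsets
\[
\mathtt{U}=\{z:\max_{i\leq n}|z_i|\leq\max_{i>n}|z_i|\},\qquad \mathtt{Z}=\{z:|z_i|<\max_k|z_k|\text{ for all }i\geq n+2\}
\]
of $\mathbb{P}^{2n-1}$. For $a,b\geq0$, let $\cl U_a$ and $\cl Z_b$ be the preimages in $X$ of $\Iw\,\varpi^{-a}\mathtt{U}$ and $\Iw\,\varpi^{b}\mathtt{Z}$. They are the iterates of $\cl U_0$ and $\cl Z_0$ under the Hecke correspondence of $\varpi$ and its transpose, and form decreasing sequences of open and closed subsets. For a sheaf $\cl F$ defined near $\cl U_a\cap\cl Z_b$, put
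\[
R\Gamma_{a,b}(\cl F)=R\Gamma_{\cl U_a\cap\cl Z_b}(\cl U_a,\cl F).
\]

For $r\geq1$, let $\Iw_r\subset\prod_\tau\GL_{2n}(\cl O_{\CC_p})$ be the group of elements congruent modulo $p^r$ to an element of $\Iw$ (ignoring the factor $\GL_1$).

\begin{definition}
A frame at a $\CC_p$-point of $X$ with level structure $\alpha\Iw$ is \emph{$r$-good} if it arises as follows. Take bases $\alpha(e_\tau)k_\tau$ of $(V_p\mathscr{A})_\tau\otimes\CC_p$, with $k\in\Iw_r$, such that the $(n+1)$-st vector at $\tau_0$ spans $\cl L$. Keep that vector, and project all the others to $\omega$ by \eqref{eq:HT}.
\end{definition}

There are decreasing open subsets $X_r\subset X$ over which the $r$-good frames are the points of an open subspace $\cl M_r\subset\cl M$, an \'etale torsor under $M\cap\Iw_r$ \cite[\S4.6]{BP}. Let $U=\operatorname{Sp}A$ be an affinoid open or a point of $\cl W_{G,L}$, with universal weight $\underline\lambda$. For large $r$ there is a Banach sheaf $\cl D_U^r$ on $X_r$ of distributions along the fibres of $\cl M_r$ \cite[\S\S6.2--6.3]{BP}. Its sections can be evaluated fibrewise, $A$-linearly and after any base change, on analytic functions on $\cl M_r$ of weight $\underline\lambda+\kappa_0$. Restriction of functions induces maps $\cl D_U^{r+1}\to\cl D_U^r$. For classical $\lambda\in U$, specialisation and restriction induce $\cl D_U^r\to\cl D_\lambda^r\to\cl V_\lambda$.

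\begin{theorem}[Boxer--Pilloni]\label{thm:BP}
Let $r$ be large, and let $a,b$ be large in terms of $r$. Then $\cl U_a\cap\cl Z_b\subset X_r$, and the following hold.
\begin{enumerate}
\item The algebra $\TT$ acts on $R\Gamma_{a,b}(\cl D_U^r)$, with a power of $\varpi$ acting compactly. The maps which change $a$, $b$ or $r$ are equivariant, and are isomorphisms on finite slope parts. The same holds for $R\Gamma_{a,b}(\cl V_\lambda)$, for all $a,b\geq0$.
\item Given a point of $U$ and a slope bound, one can shrink $U$ around the point so that the bounded slope part of $R\Gamma_{a,b}(\cl D_U^r)$ is a perfect complex of $A$-modules, compatible with derived specialisation.
\item For classical $\lambda$, the $\TT$-equivariant maps
\begin{equation}\label{eq:chain}
R\Gamma_{a,b}(\cl D_\lambda^r)\to R\Gamma_{a,b}(\cl V_\lambda)\leftarrow R\Gamma_{0,b}(\cl V_\lambda)\to R\Gamma(\cl U_0,\cl V_\lambda)\leftarrow R\Gamma(X,\cl V_\lambda)
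\end{equation}
are isomorphisms on generalised eigenspaces of small slope, and these eigenspaces lie in degree $n-1$. For the last three maps, weakly small slope suffices.
\item An eigensystem of small slope occurs in the Betti cohomology of $X$ with coefficients of highest weight $\lambda$ only in degree $2n-1$.
\end{enumerate}
\end{theorem}

For (1) and (2), see \cite[\S\S5.3--5.4, \S6.4, \S6.9]{BP}. For (3) and (4), see \cite[\S1.3, \S5.12, Corollary 6.8.4]{BP}; the sharp slope bounds of \cite[\S6.10]{BP} apply because $X$ is compact. We write $\HH^{n-1}_{\mathrm{an}}(U)^{\mathrm{fs}}$ for the module of finite slope classes of degree $n-1$ in (1).

\subsection{Integration over \texorpdfstring{$Y$}{Y}}

Call a pair $(\cl U,\cl Z)$ of an open and a closed subset of $X$ \emph{adapted} if $\iota^{-1}\cl Z\subset\iota^{-1}\cl U$. Suppose we are given such a pair, a sheaf $\cl F$ near $\cl U\cap\cl Z$, an affinoid $\CC_p$-algebra $R$, and a map $s\colon\iota^{-1}\cl F\to\cl K_Y\hatot R$ defined near $\iota^{-1}\cl Z$. The set $\iota^{-1}(\cl U\cap\cl Z)=\iota^{-1}\cl Z$ is closed in $Y$. So pullback, excision and forgetting supports give
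\begin{equation}\label{eq:int}
I_s\colon\HH^{n-1}_{\cl U\cap\cl Z}(\cl U,\cl F)\to\HH^{n-1}_{\iota^{-1}\cl Z}(Y,\cl K_Y\hatot R)\to\HH^{n-1}(Y,\cl K_Y)\otimes R\xrightarrow{\ \tr_Y\ }R .
\end{equation}
Here we have used flat base change for the proper space $Y$. By construction, $I_s$ commutes with restriction in $\cl U$ and corestriction in $\cl Z$ between adapted pairs. It is also functorial in $(\cl F,s)$ and in $R$.

\begin{lemma}\label{lem:adapted}
We have $\iota(Y)\subset\cl U_0$. For each $a$, the pair $(\cl U_a,\cl Z_b)$ is adapted for all large $b$.
\end{lemma}

\begin{proof}
Represent the period of a point of $Y$ by $z=\alpha^{-1}(\cl L)$, with $\alpha$ as in Lemma \ref{lem:alpha}. Since $\pr_2$ kills $\cl L$, the point $z$ lies in $\mathbb{P}(W_{1,\tau_0})$. By \eqref{eq:plane}, this subspace is contained in $\mathtt{U}$.

Now suppose that $kz\in\varpi^b\mathtt{Z}$ for some $k\in\Iw$ and $b\geq1$. Scale $z$ to be a primitive vector. Then $(kz)_i\equiv0\bmod p^b$ for $i\geq n+2$. The linear map
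\[
W_{1,\tau_0}\cap\ZZ_p^{2n}\to\ZZ_p^n,\qquad y\mapsto\bigl((ky)_{n+1},\dots,(ky)_{2n}\bigr)
\]
is an isomorphism, by \eqref{eq:plane} and because $k$ is upper triangular modulo $p$. Let $y$ be the preimage of $(1,0,\dots,0)$. Then $z$ is congruent modulo $p^b$ to a unit multiple of $y$. Moreover $ky=(*,\dots,*,1,0,\dots,0)$, so $y\in\Iw\,e_{n+1}$.

Thus $z$ lies within distance $|p|^b$ of the compact set $\Iw\,[e_{n+1}]\subset\mathbb{P}^{2n-1}(\QQ_p)$. The open set $\Iw\,\varpi^{-a}\mathtt{U}$ contains this compact set, because $[e_{n+1}]\in\mathtt{U}$ is fixed by $\varpi$. It therefore contains all such $z$ once $b$ is large.
\end{proof}

\subsection{The minors are units}

Taking determinants in \eqref{eq:HT} identifies $\mathbb{L}_\tau\otimes\hat{\cl O}$ with $\cl N_\tau\otimes\hat{\cl O}$. On a smooth rigid space over $\CC_p$, the sections of $\hat{\cl O}$ are the analytic functions \cite[Proposition 3.23]{Sch}. So $g_\tau$ gives a second trivialisation $g_\tau^{\HT}$ of $\cl N_\tau$.

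\begin{lemma}\label{lem:omega}
There is a constant $\Omega_\tau\in\CC_p^\times$ such that $g_\tau^{\dR}=\Omega_\tau\,g_\tau^{\HT}$.
\end{lemma}

\begin{proof}
The ratio is an analytic function on the smooth proper space $Y$, so it is constant on each connected component. Its value at $[x,h]$ is the ratio of the images of $\delta_\tau$ under the de Rham and Hodge--Tate comparisons for $\mathscr{A}_x$, since the scalar $\chi_\tau(\nu(h))$ cancels. This value does not depend on $h$. As $\mathfrak{X}_H$ is connected, it does not depend on $x$ either.
\end{proof}

Define scalar-valued meromorphic functions on $\iota^*\cl M$ by $u_{i,\tau}=\Delta_{i,\tau}$ for $i<n$, and
\[
u_{n,\tau_0}=\frac{d_{2,\tau_0}^2}{d_{\tau_0}\,g_{\tau_0}^{\HT}},\qquad u_{n,\tau}=\frac{d_{1,\tau}\,d_{2,\tau}}{d_\tau},\qquad u_\tau=\frac{d_{2,\tau}}{d_{1,\tau}\,g_\tau^{\HT}}\qquad(\tau\neq\tau_0).
\]
The function $u_{i,\tau}$ has weight $\mu_{i,\tau}$, and $u_\tau$ has weight $0$. By \eqref{eq:monomial} and Lemma \ref{lem:omega},
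\begin{equation}\label{eq:product}
\Omega^\ell s_{\lambda,j}=\Omega_{\tau_0}s_{0,0}\cdot\prod_{i,\tau}u_{i,\tau}^{m_{i,\tau}}\prod_{\tau\neq\tau_0}u_\tau^{j_\tau}.
\end{equation}

\begin{proposition}\label{prop:units}
On $\iota^*\cl M_r$, all the $u_{i,\tau}$ and $u_\tau$ are analytic, with values in the affinoid group $\Gamma_r=\ZZ_p^\times(1+p^r\cl O_{\CC_p})$.
\end{proposition}

\begin{proof}
It suffices to check this on $\CC_p$-points. Let $v$ be an $r$-good frame at a point of $Y$. Choose $\alpha$ as in Lemma \ref{lem:alpha}, and let $v$ come from the bases $\alpha(e)k$ with $k\in\Iw_r$.

Each minor occurring in our functions has the same value on $v$ as on $\alpha(e)k$. For $\tau\neq\tau_0$ this holds because \eqref{eq:HT} identifies $(V_p\mathscr{A})_\tau\otimes\CC_p$ with $\omega_\tau$, compatibly with the projectors. At $\tau_0$ there are three cases.
\begin{itemize}
\item For $i<n$, the minor $\Delta_i$ involves neither row nor column $n+1$, so it can be computed modulo $\cl L$.
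\item The minor $d_2$ can be computed modulo $\cl L$, because $\pr_2\cl L=0$.
\item For $d$, the claim is the identification of the determinant of a filtered space with that of its graded space.
\end{itemize}

Since $\alpha$ commutes with the projectors and $g_\tau\in\ZZ_p^\times\alpha(\delta_\tau)$, Lemma \ref{lem:minors}(2) reduces us to showing that
\[
\Delta_i(ek),\qquad d_1(ek)/d_1(e),\qquad d_2(ek)/d_2(e),\qquad d(ek)/d(e)
\]
lie in $\Gamma_r$. Each of these is a regular function $f(k)$ on $\GL_{2n}$ over $\ZZ$. By Lemma \ref{lem:minors}, $f$ is a character up to sign on upper triangular matrices. Reducing modulo $p$ gives $f(\Iw)\subset\ZZ_p^\times$. Reducing modulo $p^r$ then gives $f(\Iw_r)\subset\Gamma_r$.
\end{proof}

\section{Families of cohomology classes}\label{sec:families}

\subsection{Existence of the family}

Let $\underline\eta\in\HH^{n-1}_{\mathrm{an}}(U)^{\mathrm{fs}}$ be an eigenvector for $\TT$. Suppose that its eigensystem has weakly small slope at a classical weight $\lambda\in U$. Then \eqref{eq:chain} carries its specialisation to a class $\eta_\lambda\in\HH^{n-1}(X,\cl V_\lambda)$, independent of $r$, $a$ and $b$.

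\begin{proposition}\label{prop:family}
Let $\pi$ satisfy Assumption \ref{ass:pi}. On a small polydisc $U=\operatorname{Sp}A$ around $\lambda_\pi$, the eigensystem $\theta_\pi$ cuts out a $\TT$-stable direct summand of $\HH^{n-1}_{\mathrm{an}}(U)^{\mathrm{fs}}$ which is free of rank one. Let $\underline\eta$ be a generator and $\underline\theta\colon\TT\to A$ its eigensystem. For every classical $\lambda\in U$:
\begin{enumerate}
\item the specialisation $\theta_\lambda$ of $\underline\theta$ has small slope, and $\eta_\lambda\neq0$;
\item $\eta_\lambda$ belongs to a unique automorphic representation $\pi_\lambda$, whose archimedean component is $D_\lambda$. For $\lambda=\lambda_\pi$ this representation is $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a perfect complex as in Theorem \ref{thm:BP}(2), with slope bound greater than $v_p(\theta_\pi(\varpi))$. The Hecke operators generate a finite $A$-algebra of its endomorphisms in the derived category. The local ring of $U$ at $\lambda_\pi$ is henselian, so after shrinking $U$ an idempotent of this algebra isolates the maximal ideal given by $(\lambda_\pi,\theta_\pi)$. By Theorem \ref{thm:BP}(3) and Proposition \ref{prop:multone}, the corresponding summand has derived fibre $L[1-n]$ at $\lambda_\pi$. By Nakayama's lemma it is $A[1-n]$, after shrinking $U$ again.

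The monoid $T^-$ is finitely generated, so we may assume that $v_p(\underline\theta(t))$ is constant on $U$ for each $t\in T^-$. We may also assume that each classical $\lambda\in U$ satisfies $m_{i,\tau}(\lambda)\equiv m_{i,\tau}(\lambda_\pi)$ modulo a power of $p$ exceeding all $m_{i,\tau}(\lambda_\pi)$. Then $\lambda-\lambda_\pi$ is dominant, so the right side of \eqref{eq:slope} is at least as large for $\lambda$ as for $\lambda_\pi$. Hence $\theta_\lambda$ has small slope.

Our idempotent has eigenvalue $1$ under $\theta_\lambda$, so $\theta_\lambda$ does not occur in the fibre of the complementary summand. By Theorem \ref{thm:BP}(3), its generalised eigenspace in $\HH^{n-1}(X,\cl V_\lambda)$ is therefore a line, spanned by $\eta_\lambda$. Exactly one representation $\pi_\lambda$ in \eqref{eq:dolbeault} contributes to this line, and for $\lambda=\lambda_\pi$ it is $\pi$. By Matsushima's formula and Theorem \ref{thm:BP}(4), the $(\mathfrak{g},K_\infty)$-cohomology of $\pi_{\lambda,\infty}$ lies only in degree $2n-1$. So $\pi_{\lambda,\infty}=D_\lambda$, by (D2) and (D1).
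\end{proof}

\section{Construction of the \texorpdfstring{$p$-adic $L$-function}{p-adic L-function}}

\subsection{Definition}

Let $U\subset\cl W_{G,L}$ and $V\subset\cl W_{H,L}$ be affinoid opens, and put $R=\cl O((U\times V)_{\CC_p})$. Take $r$ so large that the universal characters $\underline m_{i,\tau},\underline j_\tau\colon\ZZ_p^\times\to R^\times$ extend analytically to $\Gamma_r$. By Proposition \ref{prop:units}, we may use them as exponents in \eqref{eq:product}:
\[
\underline s=\Omega_{\tau_0}s_{0,0}\cdot\prod_{i,\tau}\underline m_{i,\tau}(u_{i,\tau})\prod_{\tau\neq\tau_0}\underline j_\tau(u_\tau).
\]
This is an analytic function on $\iota^*\cl M_r$ of weight $\underline\lambda+\kappa_0$, with values in $\cl K_Y\hatot R$. Evaluating distributions on it gives a map $\iota^{-1}\cl D_U^r\to\cl K_Y\hatot R$ over $\iota^{-1}X_r$. Choose $a$, and then $b$, so large that Theorem \ref{thm:BP} applies and $(\cl U_a,\cl Z_b)$ is adapted.

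\begin{definition}
For $\underline\eta\in\HH^{n-1}_{\mathrm{an}}(U)^{\mathrm{fs}}$, put $\mathscr{L}(\underline\eta)=I_{\underline s}(\underline\eta)\in R$, with $I_{\underline s}$ as in \eqref{eq:int}.
\end{definition}

One passes from a choice of $(r,a,b)$ to a larger one by increasing first $b$, then $a$, then $r$. The pair remains adapted at each step, so the compatibilities of \eqref{eq:int} show that $\mathscr{L}(\underline\eta)$ is independent of the choice. These elements therefore glue as $V$ varies, giving
\[
\mathscr{L}(\underline\eta)\in\cl O\bigl((U\times\cl W_H)_{\CC_p}\bigr).
\]

\subsection{The interpolation property}

\begin{theorem}\label{thm:interp}
Let $\underline\eta\in\HH^{n-1}_{\mathrm{an}}(U)^{\mathrm{fs}}$ be any eigenvector for $\TT$. Let $(\lambda,j)\in\Sigma^{\mathrm{int}}$, and suppose that the eigensystem has weakly small slope at $\lambda$. Let $\varphi_{\lambda,j}$ be attached to $\eta_\lambda$ by \eqref{eq:test}. Then
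\[
\mathscr{L}(\underline\eta)(\lambda,j)=\Omega^\ell\,\tr_Y(s_{\lambda,j}\cdot\iota^*\eta_\lambda)=\Omega^\ell\,(2\pi i)^{1-n}\,\mathscr{P}(\varphi_{\lambda,j},\chi_{\lambda,j}).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:product}, $\underline s$ specialises at $(\lambda,j)$ to the restriction of the algebraic function $s=\Omega^\ell s_{\lambda,j}$. Evaluation on $s$ factors through $\cl D_\lambda^r\to\cl V_\lambda$. So the left side is $I_s$ applied to the image of $\underline\eta$ in the cohomology of $R\Gamma_{a,b}(\cl V_\lambda)$.

The section $s$ is defined on all of $Y$. The last four terms of \eqref{eq:chain} correspond to the pairs
\[
(\cl U_a,\cl Z_b),\qquad(\cl U_0,\cl Z_b),\qquad(\cl U_0,X),\qquad(X,X),
\]
all of which are adapted by Lemma \ref{lem:adapted}. Hence $I_s$ commutes with the maps between them, and on the last term it is $\tr_Y(s\cdot\iota^*(-))$. This proves the first equality. The second is Proposition \ref{prop:period}.
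\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:family}.

For (2), the integer tuples $j\geq0$ are Zariski dense in $\cl W_H$. For each of them, the classical $\lambda\in U$ with all $\lambda_{n,\tau}\geq j_\tau$ are Zariski dense in the polydisc $U$. So $\Sigma^{\mathrm{int}}$ is Zariski dense. The forms $\varphi_{\lambda,j}$ are non-zero by Propositions \ref{prop:family} and \ref{prop:period}.

Part (3) over $\CC_p$ is Theorem \ref{thm:interp}. To obtain coefficients in $L$, choose a continuous $L$-linear form $\varrho\colon\CC_p\to L$ with $\varrho(\Omega^\ell)\neq0$ for all $\ell\in\ZZ^\Psi$. Such a form exists by Baire's theorem, since by Hahn--Banach each of the countably many equations $\varrho(\Omega^\ell)=0$ defines a proper closed subspace of the dual of $\CC_p$. Put $\mathscr{L}_p=(1\hatot\varrho)\mathscr{L}(\underline\eta)$. The numbers $\tr_Y(s_{\lambda,j}\cdot\iota^*\eta_\lambda)$ lie in $L$, so the required formula holds with $c_\ell=\varrho(\Omega^\ell)$.

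For (4), the central character of each $\pi_\lambda$, restricted to $\Ad^\times$, factors through the finite group $\QQ^\times\RR_{>0}\backslash\Ad^\times/(K\cap\Ad_f^\times)$. Let $N$ be its order. This group is a quotient of $(\Ad_f^S)^\times$, whose elements $z$ define operators in $\TT$. By density of the classical weights, $\underline\theta(z)^N=1$. As $U$ is connected, $\underline\theta(z)$ is constant. So the restricted central character does not depend on $\lambda$.
\end{proof}

\appendix

\section{Unitary base change}

\subsection{Multiplicity one}

We use the following case of the endoscopic classification \cite{Mok,KMSW}; see also \cite[\S C.3]{LTXZZ}.

\begin{theorem}\label{thm:endoscopy}
Let $\Pi$ be a cuspidal automorphic representation of $\GL_{2n}(\Ad_F)$. The automorphic representations of $\bG_0(\Ad)$ with weak base change $\Pi$ occur with multiplicity one. At each place their local components lie in a single $L$-packet, and at primes split in $E$ this packet has one element.
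\end{theorem}

\begin{lemma}\label{lem:multiplier}
Let $q\notin S$, and let $P$ be a minimal parabolic subgroup of $\bG(\QQ_q)$. Then $c(P\cap K_q)=\ZZ_q^\times$.
\end{lemma}

\begin{proof}
Choose a Levi factor of $P$ whose apartment contains the vertex fixed by $K_q$. Its compact elements fix the apartment pointwise, so they lie in $K_q$. It preserves a Witt decomposition $W\otimes\QQ_q=W_+\oplus W_-\oplus W_0$, with $W_\pm$ isotropic and $W_0$ anisotropic of even rank at each place. Let $\gamma\in\ZZ_q^\times$. Scaling the form on $W_0$ by $\gamma$ does not change its discriminant, so $W_0$ has a similitude $g_0$ with multiplier $\gamma$. Then $(\gamma,1,g_0)$ is a compact element of the Levi factor with multiplier $\gamma$.
\end{proof}

\begin{proposition}\label{prop:multone}
Under Assumption \ref{ass:pi}, the generalised $\theta_\pi$-eigenspace in $\HH^{n-1}(X_\CC,\cl V_{\lambda_\pi})$ is a line.
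\end{proposition}

\begin{proof}
Let $\cl S$ be the space of automorphic forms on $\bG(\QQ)\RR_{>0}\backslash\bG(\Ad)/K^S$ on which the Hecke operators away from $S$ act by $\theta_\pi$. It is the sum of the spaces $\sigma^{K^S}$, over the automorphic representations $\sigma$ with $\sigma_q\cong\pi_q$ for all $q\notin S$. By weak approximation, the central subgroup $\Ad_E^\times$ acts on $\cl S$ by a single character.

\emph{Restriction to $\bG_0(\Ad)$ is injective on $\cl S$.} Take a prime $q$ ramified in $E$, so $q\notin S$. Class field theory gives
\[
\RR_{>0}\times\Ad_f^\times=\QQ_{>0}\cdot N_{E/\QQ}(\Ad_E^\times)\cdot\ZZ_q^\times .
\]
The left side contains $c(\bG(\Ad))$. As $\dim W$ is even, $c(\bG(\QQ))=\QQ_{>0}$ by Landherr's classification of Hermitian spaces. Together with Lemma \ref{lem:multiplier}, this gives $\bG(\Ad)=\bG(\QQ)\,\Ad_E^\times\,\bG_0(\Ad)\,K_q$, and injectivity follows.

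\emph{The image has prescribed components outside $S$.} For $q\notin S$, put $K_{0,q}=K_q\cap\bG_0(\QQ_q)$. The Iwasawa decomposition and Lemma \ref{lem:multiplier} give $\bG(\QQ_q)=PK_{0,q}$. The spherical representation $\pi_q$ is a subquotient of a representation induced from a character of $P$. So $\pi_q^{K_{0,q}}$ has dimension at most one, and equals $\pi_q^{K_q}$. The Hecke algebra of $(\bG_0(\QQ_q),K_{0,q})$ therefore acts on $\cl S$ by a single character. Consequently, the automorphic representations of $\bG_0(\Ad)$ onto which $\cl S$ projects non-trivially all have the same component at $q$, with a line of $K_{0,q}$-invariants. In particular they all have weak base change $\Pi$.

For $v\in S\cup\{\infty\}$ we have $\bG(\QQ_v)=E_v^\times\bG_0(\QQ_v)$, so the action of $\bG(\QQ_v)$ on $\cl S$ is determined by that of $\bG_0(\QQ_v)$. Theorem \ref{thm:endoscopy} now gives
\[
\pi_\infty\otimes\pi_S\ \subset\ \cl S\ \hookrightarrow\ \bigoplus_D D\otimes\pi_S ,
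\]
where $D$ runs once through the discrete series packet of $\pi_\infty$. By (D1), only $D=\pi_\infty$ contributes to \eqref{eq:dolbeault}. The space in question is thus the generalised $\theta_\pi$-eigenspace in $\pi_f^{K^p\Iw}$, which is a line by assumption.
\end{proof}

\end{document}
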